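\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\mfT}{{\mathfrak T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[A short proof for the 1D Green-Naghdi equations]
{A short proof of large time existence for the 1D Green-Naghdi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Israwi's large time existence theorem for the $1D$
Green-Naghdi equations over an uneven bottom. With $\sqrt\mu\,\partial_xu$ as a third
unknown, the equations become a $3\times3$ symmetric hyperbolic system projected on a
fixed, translation invariant subspace of $L^2$. The projection drops out of the
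energy identities, and Friedrichs' method applies uniformly in the parameters.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the problem}
The Green-Naghdi equations \cite{GN} model long surface waves whose amplitude need not
be small; they are justified as a shallow water approximation of the Euler equations in
\cite{Li,AL}. Let $\eps\in(0,1)$ be the nonlinearity parameter and $\mu\in(0,1)$ the
shallowness parameter. Over a bottom $b(x)$, the surface elevation $\zeta(t,x)$ and the
averaged velocity $u(t,x)$ satisfy
\begin{equation}\label{GN}
\left\{
\begin{aligned}
&\zeta_t+(hu)_x=0,\\
&\mfT(u_t+\eps uu_x)+h\zeta_x+\eps\mu hQ=0,
\end{aligned}
\right.
\end{equation}
where $h=1+\eps(\zeta-b)$ is the depth, $\mfT=h+\mu h\mathcal T$, and
\begin{align*}
h\mathcal Tf&=-\tfrac13(h^3f_x)_x+\tfrac\eps2\big[(h^2b_xf)_x-h^2b_xf_x\big]
+\eps^2hb_x^2f,\\
hQ&=\tfrac23(h^3u_x^2)_x+\eps h^2b_xu_x^2+\tfrac\eps2(h^2b_{xx}u^2)_x
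+\eps^2hb_xb_{xx}u^2 .
\end{align*}

The Cauchy problem was solved by Li \cite{Li} for flat bottoms, and by
Alvarez-Samaniego and Lannes \cite{AL2} in general, but with a loss of derivatives.
Israwi \cite{Israwi} removed this loss in $1D$: for data in $H^s\times H^{s+1}$,
$s>3/2$, the solution stays in that space for a time of order $1/\eps$, uniformly in
$\mu$. His proof establishes $\mu$-weighted Sobolev bounds on $\mfT^{-1}$, estimates
one by one the commutators of the resulting nonlocal system, solves a linearized
problem by mollification, and then iterates. Duch\^ene and Israwi \cite{DI} gave another
proof, valid also in $2D$, for integers $s\geq4$, using a change of velocity and
Alinhac's good unknowns. They also sketch a priori estimates in the original unknowns;
see also Fujiwara and Iguchi \cite{FI}. Inci \cite{Inci} reaches $s>1/2$ by writing the
equations as an ODE on a group of Sobolev diffeomorphisms. There the parameters are
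fixed, and no uniform existence time is obtained.

Our aim is to prove the whole theorem of \cite{Israwi} by a simpler argument. We observe
that for $W=(\zeta,u,w)^T$, with $w=\sqrt\mu\,u_x$, the equations \eqref{GN} say exactly
that
\[
W\in\cV,\qquad S(W)W_t+A(W)W_x+\eps R(W)\perp\cV .
\]
Here $\cV\subset L^2(\R)^3$ is the subspace $\{w=\sqrt\mu\,u_x\}$, the coefficients $S$,
$A$, $R$ are polynomials in $W$, and $S$, $A$ are symmetric matrices, constant up to
$O(\eps)$. All the dispersion is contained in $\cV$. Since $\cV$ does not depend on the
solution and is invariant under scalar Fourier multipliers, it contains every test
function that the theory of symmetric hyperbolic systems calls for. We therefore need no
elliptic regularity theorem, no commutator with $\mfT^{-1}$, no linearized problem and no
change of coordinates. One identity, \eqref{id} below, gives the uniform bound,
convergence, uniqueness and the conservation of energy.

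Several ingredients are borrowed. The Green-Naghdi equations are written as a constrained
first order system in \cite{FPPS}, and the associated projection is studied for
time-discrete equations in \cite{NPT}. The extra unknowns there are vertical velocities,
so the subspace moves with $h$. Symmetric systems with a constant coefficient projector
are familiar as limits of singular perturbation problems. The closest work in this
direction is that of Duch\^ene, Duran and Msheik \cite{DDM}, whose theory (integer
regularity, well-prepared data) is applied to a hyperbolic relaxation of the Green-Naghdi
equations. The positivity of $S$ is the pointwise form of the coercivity of $\mfT$ used in
\cite{Israwi,Inci}. Finally, the scheme of Section \ref{sec:an} (regularization, bound in
a high norm, convergence in a low norm, continuity by reversing time) is the classical one
for symmetric systems and incompressible fluids \cite{Majda,MB}. What we add is the
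formulation above and its direct use for the Cauchy problem.

\subsection{Organization of the paper}
Section \ref{sec:pr} derives the projected system and Section \ref{sec:an} solves it. The
theorem is stated and deduced in Section \ref{sec:mr}. The short computation giving the
conservation of energy is in Appendix \ref{app}.

\subsection{Notation}
We fix a real number $s>3/2$ and $b\in C_b^\infty(\R)$, the space of smooth functions
bounded together with all their derivatives. Constants may depend on $s$ and $b$.
\emph{Unless otherwise stated, they do not depend on $\eps$, $\mu$ or the truncation
parameter $n$.} We write $(\cdot,\cdot)$ for the inner product of $L^2$ (scalar or vector
valued), $|\cdot|_\infty$ for the $L^\infty$ norm, $\Lambda=(1-\partial_x^2)^{1/2}$, and
$|f|_r=|\Lambda^rf|_{L^2}$ for the norm of $H^r=H^r(\R)$. The space
$X^r=H^r\times H^{r+1}$ carries the norm
\[
|(\zeta,u)|_{X^r}^2=|\zeta|_r^2+|u|_r^2+\mu|u_x|_r^2 .
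\]
Besides the embedding $H^r\subset L^\infty$ for $r>1/2$, we use three standard
inequalities (see \cite[Appendix B]{Lannes}): for $a\in H^s$ and $0\leq r\leq s$,
\begin{equation}\label{tools}
|af|_r\leq C|a|_s|f|_r,\qquad
|[\Lambda^r,a]f|_0\leq C|a|_s|f|_{r-1},\qquad
|a^2|_s\leq C|a|_\infty|a|_s .
\end{equation}
The first two also hold for $a\in C_b^\infty(\R)$, with $C|a|_s$ replaced by a constant
depending on $a$ (see \cite[Chapter I]{AG}).

\section{Well-posedness of the Green-Naghdi equations in $1D$}

\begin{definition}\label{def}
A solution of \eqref{GN} on an interval $I$ is a function
$U=(\zeta,u)^T\in C(I;X^s)\cap C^1(I;X^0)$ such that, at each time, $\inf_\R h>0$ and
\eqref{GN} holds in $L^2\times H^{-1}$.
\end{definition}

The $C^1$ requirement is no restriction; see Remark \ref{rem:C1}.

\subsection{Preliminary results}\label{sec:pr}
Let $Lf=(f,\sqrt\mu f_x)^T$, with adjoint $L^*(f_1,f_2)^T=f_1-\sqrt\mu\,\partial_xf_2$,
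and let
\[
\cV=\big\{(\zeta,u,w)^T\in L^2(\R)^3:\ w=\sqrt\mu\,u_x\big\}.
\]
The map $U=(\zeta,u)\mapsto W=(\zeta,Lu)$ identifies $X^r$ with $\cV\cap H^r$ for
$r\geq0$, and $|U|_{X^r}=|W|_r$. The subspace $\cV$ is closed, being defined by the
relation $\hat w=i\sqrt\mu\,\xi\hat u$. The orthogonal projector $\Pi$ onto $\cV$ acts
frequency by frequency, so it commutes with scalar Fourier multipliers.

Put $\beta=\eps\sqrt\mu\,b_x$ and $q=w^2/\sqrt\mu$; note that $q=wu_x$ on $\cV$. Define
\begin{gather*}
G=\begin{pmatrix}h(1+\beta^2)&-\frac12h^2\beta\\[2pt]
-\frac12h^2\beta&\frac13h^3\end{pmatrix},\qquad
S=\begin{pmatrix}1&0\\0&G\end{pmatrix},\\
A=\eps uS+h\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad
R=\begin{pmatrix}-b_xu\\[2pt]
h\beta\beta_xu^2+\frac12h^2\beta q\\[2pt]
-\frac12h^2\beta_xu^2-\frac13h^3q\end{pmatrix},
\end{gather*}
and write
\[
F(W)=AW_x+\eps R,\qquad \cP(W)=SW_t+F(W).
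\]
The first lemma is the key to the proof.

\begin{lemma}\label{lem:form}
Let $U\in C(I;X^s)\cap C^1(I;X^0)$ and $W=(\zeta,Lu)$. Then \eqref{GN} is equivalent to
\begin{equation}\label{proj}
\Pi\,\cP(W)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\cP(W)=(P_1,P')$, where $P'$ consists of the last two components. Then
$P_1=\zeta_t+\eps u\zeta_x+hu_x-\eps b_xu=\zeta_t+(hu)_x$. With $e=(0,1)^T$ and
$g=\beta_xu^2(h\beta,-\frac12h^2)^T$,
\[
P'=G(\partial_t+\eps u\partial_x)Lu+(h\zeta_x,0)^T+\eps(g-qGe).
\]
The definitions of $\mfT$ and $Q$ read, term by term,
\[
\mfT=L^*GL,\qquad \mu hQ=L^*(g-2qGe),
\]
and $L(u_t+\eps uu_x)=(\partial_t+\eps u\partial_x)Lu+\eps qe$. Hence $L^*P'$ is the
left-hand side of the second equation in \eqref{GN}. Finally, $P_1=0$ and $L^*P'=0$ hold
if and only if $\cP(W)$ is orthogonal to $(\phi,Lf)$ for all $\phi\in L^2$ and $f\in H^1$,
that is, to $\cV$.
\end{proof}

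The second lemma collects bounds on the coefficients. For $M,h_0>0$ let
\[
K(M,h_0)=\big\{W\in\cV:\ |W|_s\leq M,\ \inf_\R h\geq h_0\big\}.
\]

\begin{lemma}\label{lem:coef}
Let $W\in K(M,h_0)$, $0\leq r\leq s$, and let $B$ denote $S$ or $A$. Then
\begin{equation}\label{pos}
S\geq\operatorname{diag}\big(1,h,\tfrac1{12}h^3\big)\geq
c(h_0):=\min\big(1,h_0,\tfrac1{12}h_0^3\big),
\end{equation}
and, with $C=C(M)$,
\[
|Bf|_r\leq C|f|_r,\quad |B_x|_\infty\leq\eps C,\quad
|[\Lambda^r,B]f|_0\leq\eps C|f|_{r-1},\quad |R|_s\leq C .
\]
\end{lemma}

\begin{proof}
For $z\in\R^2$ one has
$Gz\cdot z=hz_1^2+h(\beta z_1-\frac12hz_2)^2+\frac1{12}h^3z_2^2$, which gives
\eqref{pos}.

Let $p$ be a fixed polynomial in $\eps,\sqrt\mu,b,b_x,b_{xx},\zeta,u$. Its monomials that
contain $\zeta$ or $u$ are bounded in $H^s$ by $C(M)$. Each of the others is a fixed
function of $C_b^\infty(\R)$ times a factor in $(0,1]$. So \eqref{tools} gives
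$|pf|_r\leq C|f|_r$ and $|[\Lambda^r,p]f|_0\leq C|f|_{r-1}$, and also $|p_x|_\infty\leq C$.
Every entry of $B$ is a numerical constant plus $\eps p$ for such a $p$, and the three
bounds on $B$ follow. Every entry of $R$ has the form $p_1u+p_2q$, and
\[
|q|_s\leq C\mu^{-1/2}|w|_\infty|w|_s=C|u_x|_\infty|w|_s\leq CM^2 .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:C1}
By \eqref{pos}, the bounded self-adjoint operator $\Pi S:\cV\to\cV$ is invertible. Suppose
that $U\in C(I;X^s)$, with $\inf h>0$, solves \eqref{GN} only in the sense of
distributions. The first equation gives $S\in C^1(I;L^\infty)$, and \eqref{proj} reads
$(\Pi SW)_t=\Pi(S_tW-F(W))\in C(I;\cV)$. Thus $W=(\Pi S)^{-1}(\Pi SW)\in C^1(I;\cV)$, and
$U$ is a solution in the sense of Definition \ref{def}.
\end{remark}

\subsection{Analysis of the projected system}\label{sec:an}
The matrices $S$ and $A$ are symmetric. So if $S_t$ and $A_x$ are bounded and
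$Z\in C^1(I;L^2)\cap C(I;H^1)$, an integration by parts gives
\begin{equation}\label{id}
\frac{d}{dt}(SZ,Z)=2(SZ_t+AZ_x,Z)+\big((S_t+A_x)Z,Z\big).
\end{equation}
Let $\cV_n$ be the space of elements of $\cV$ with Fourier transform supported in
$[-n,n]$. It is invariant under every $\Lambda^r$, and its orthogonal projector $\Pi_n$ is
$\Pi$ composed with the frequency cutoff. We approximate \eqref{proj} by
\begin{equation}\label{trunc}
W\in C^1(I;\cV_n),\qquad \Pi_n\cP(W)=0,
\end{equation}
and we use the energy $E(W)=(S(W)\Lambda^sW,\Lambda^sW)$.

\begin{lemma}\label{lem:en}
If $W$ solves \eqref{trunc} and takes its values in $K(M,h_0)$, then
\[
|W_t|_{s-1}\leq C,\qquad \Big|\frac d{dt}E(W)\Big|\leq\eps C,\qquad C=C(M,h_0).
\]
\end{lemma}

\begin{proof}
Since $\cP(W)$ is orthogonal to $\Lambda^{2r}W_t\in\cV_n$,
\[
(S\Lambda^rW_t,\Lambda^rW_t)=-\big(\Lambda^rF(W)+[\Lambda^r,S]W_t,\Lambda^rW_t\big).
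\]
We apply Lemma \ref{lem:coef}, which gives in particular $|F(W)|_{s-1}\leq C$. For $r=0$
there is no commutator, so $|W_t|_0\leq C$. For $r=s-1$ we get
$|W_t|_{s-1}\leq C+C|W_t|_{s-2}$. The first bound follows, because
$|f|_{s-2}\leq\delta|f|_{s-1}+C_\delta|f|_0$ for every $\delta>0$. As $S$ depends on time
only through $h$, and $h_t=\eps\zeta_t$, we deduce $|S_t|_\infty\leq\eps C$.

Now let $Z=\Lambda^sW$. Since $\cP(W)$ is orthogonal to $\Lambda^{2s}W\in\cV_n$,
\[
(SZ_t+AZ_x,Z)=-\big([\Lambda^s,S]W_t+[\Lambda^s,A]W_x+\eps\Lambda^sR,\,Z\big).
\]
By Lemma \ref{lem:coef}, both terms on the right of \eqref{id} are therefore bounded by
$\eps C$ in absolute value.
\end{proof}

\begin{proposition}\label{prop}
For all $M,h_0>0$ there are $T,M'>0$, independent of $\eps,\mu\in(0,1)$, with the
following property. For $W_0\in K(M,h_0)$ and $I=[-T/\eps,T/\eps]$, equation \eqref{proj}
has a solution $W\in C(I;H^s)\cap C^1(I;\cV)$ with $W(0)=W_0$ and values in
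$K(M',h_0/2)$. Any solution in $C^1(J;\cV)$, on an interval $J\ni0$, with the same initial
value and with values in some set $K(\cdot,\cdot)$, coincides with $W$ on $I\cap J$.
\end{proposition}

\begin{proof}
\textbf{Step 1} (approximate solutions). By \eqref{pos}, $\Pi_nS$ is invertible on $\cV_n$
when $\inf h>0$. On this open subset of $\cV_n$, \eqref{trunc} is the ODE
\[
W_t=-(\Pi_nS(W))^{-1}\Pi_nF(W).
\]
Its right-hand side is locally Lipschitz, because $S$, $A$, $R$ are polynomials in $W$ and
all Sobolev norms are equivalent on $\cV_n$. Let $W^n$ be the maximal solution with
$W^n(0)=\Pi_nW_0$. We have $|\Pi_nW_0|_s\leq M$ and $\Pi_nW_0\to W_0$ in $H^s$. So
$E(W^n(0))\leq E_0$ for some $E_0=E_0(M)$, and for large $n$ the initial depth is at least
$3h_0/4$.

Set $c=c(h_0/2)$ and $M'=\sqrt{(E_0+2)/c}$. As long as $W^n$ stays in $K(M',h_0/2)$,
Lemma \ref{lem:en} gives
\begin{equation}\label{apriori}
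|W^n_t|_{s-1}\leq C_1,\qquad
\Big|\frac d{dt}E(W^n)\Big|+|h^n_t|_\infty\leq\eps C_1,\qquad C_1=C_1(M,h_0).
\end{equation}
Let $T=\min(1,h_0/8)/C_1$. For $|t|\leq T/\eps$ these bounds imply
$c|W^n|_s^2\leq E_0+1$ and $h^n\geq5h_0/8$, so $W^n$ cannot reach the boundary of
$K(M',h_0/2)$. Its speed is bounded, so it exists on all of $I$ and satisfies
\eqref{apriori} there.

\smallskip\noindent
\textbf{Step 2} (comparison in $L^2$). Let $W,\tilde W\in C^1(J;\cV)$, where $J\ni0$ is a
bounded interval. Assume that both take their values in some $K(\cdot,\cdot)$, and that
$\zeta_t$ and $\tilde W_t$ are bounded functions. The difference $Z=W-\tilde W$ satisfies
\[
SZ_t+AZ_x=\cP(W)-\cP(\tilde W)-(S-\tilde S)\tilde W_t-(A-\tilde A)\tilde W_x
-\eps(R-\tilde R),
\]
where a tilde denotes evaluation at $\tilde W$. The coefficients are polynomials, so the
last three terms are pointwise $O(|Z|)$. Moreover $Z=\Pi Z$. Hence \eqref{id}, \eqref{pos}
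and Gronwall's lemma give
\begin{equation}\label{stab}
\sup_J|Z|_0\leq C'\Big(|Z(0)|_0+\sup_J\big|\Pi\cP(W)-\Pi\cP(\tilde W)\big|_0\Big).
\end{equation}
The constant $C'$ depends on $J$ and on the assumed bounds. We allow it to depend on
$\eps$ and $\mu$, since $T$ has already been chosen.

\smallskip\noindent
\textbf{Step 3} (convergence and uniqueness). By \eqref{apriori} and Lemma \ref{lem:coef},
$\cP(W^n)$ is bounded in $H^{s-1}$. By \eqref{trunc}, $\Pi\cP(W^n)$ has no frequencies in
$[-n,n]$. Therefore $|\Pi\cP(W^n)|_0\leq Cn^{1-s}$, and \eqref{stab} shows that $(W^n)$ is
a Cauchy sequence in $C(I;L^2)$. By interpolation it converges in $C(I;H^1)$. Its limit $W$
takes its values in $K(M',h_0/2)$, and $W(0)=W_0$.

We have $S(W^n)\to S(W)$ uniformly, $F(W^n)\to F(W)$ in $C(I;L^2)$, and $W^n_t\to W_t$
weakly-$*$ in $L^\infty(I;H^{s-1})$. So $\Pi\cP(W)=0$, that is,
$W_t=-(\Pi S)^{-1}\Pi F(W)$. In particular $W\in C^1(I;\cV)$.

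For any other solution as in the statement, $\zeta_t=-(hu)_x$ is bounded. Uniqueness then
follows from \eqref{stab}, the solution just constructed playing the role of $\tilde W$.

\smallskip\noindent
\textbf{Step 4} (continuity in $H^s$). For each $t$, $W^n(t)\to W(t)$ weakly in $H^s$, and
strongly if $t=0$, while $S(W^n)\to S(W)$ uniformly. So \eqref{apriori} gives
\[
E(W(t))\leq\liminf_nE(W^n(t))\leq E(W_0)+\eps C_1|t| .
\]
Restart the construction at any $t'\in I$, with $(M',h_0/2)$ in place of $(M,h_0)$. By
uniqueness, there are $T_2,C_2>0$ such that $E(W(t))\leq E(W(t'))+\eps C_2|t-t'|$ whenever
$t,t'\in I$ and $|t-t'|\leq T_2/\eps$. Exchanging $t$ and $t'$, we see that $E(W(t))$ is
continuous.

Being bounded in $H^s$ and continuous in $L^2$, $W$ is weakly continuous in $H^s$; and $S$
is continuous in $L^\infty$. With $Z=\Lambda^sW$ we conclude that, as $t\to t'$,
\[
c|Z(t)-Z(t')|_0^2\leq E(W(t))-2\big(Z(t),S(t)Z(t')\big)+\big(Z(t'),S(t)Z(t')\big)\to0 .
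\qedhere
\]
\end{proof}

\subsection{Main result}\label{sec:mr}
We can now prove Theorem 1 of \cite{Israwi}.

\begin{theorem}\label{th}
Let $b\in C_b^\infty(\R)$, $s>3/2$ and $\eps,\mu\in(0,1)$. Let
$U_0=(\zeta_0,u_0)^T\in X^s$ satisfy $|U_0|_{X^s}\leq M$ and
$1+\eps(\zeta_0-b)\geq h_0>0$. Then \eqref{GN} has a unique maximal solution
$U\in C([0,T_{max}/\eps);X^s)$ with $U(0)=U_0$ and $\inf_\R h(t,\cdot)>0$ at each time.
Moreover:
\begin{enumerate}
\item[(i)] $T_{max}\geq T$, where $T=T(M,h_0)>0$ does not depend on $\eps$ and $\mu$.
\item[(ii)] The energy $|\zeta|_0^2+(hu,u)+\mu(h\mathcal Tu,u)$ is constant in time.
\item[(iii)] If $T_{max}<\infty$, then as $t\to T_{max}/\eps$,
\[
|U(t)|_{X^s}\to\infty\qquad\text{or}\qquad\inf_\R h(t,\cdot)\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis of \cite{Israwi}, $s\geq t_0+1$ for some $t_0>1/2$, is the same as $s>3/2$.
The limit written there as $t\to T_{max}$ refers to the end of the interval of existence,
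which is $T_{max}/\eps$.
\end{remark}

\begin{remark}
Proposition \ref{prop} also gives the uniform bounds $|U|_{X^s}\leq M'$ and $h\geq h_0/2$
on $[0,T/\eps]$.
\end{remark}

\begin{proof}
By Lemma \ref{lem:form} and Proposition \ref{prop}, there is a solution on $[0,T/\eps]$.
On a compact interval, any solution takes its values in some $K(\cdot,\cdot)$. The set of
times at which two solutions agree is thus open, by Proposition \ref{prop}, and it is
closed by continuity. This gives uniqueness, the maximal solution and (i). Assertion (ii)
is checked in Appendix \ref{app}.

For (iii), let $t^*=T_{max}/\eps<\infty$, and suppose that $|U(t)|_{X^s}$ does not tend to
infinity. Then $|U(t_k)|_{X^s}\leq N$ for some $N$ and some sequence $t_k\to t^*$.
Necessarily $\inf h(t_k)\to0$, since otherwise Proposition \ref{prop}, applied at a
suitable $t_k$, would extend $U$ beyond $t^*$.

It remains to pass from this sequence to the full limit. Let $\varphi\geq0$ be smooth,
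supported in $[-\delta,\delta]$, with integral $1$. We have
\[
2h|u|\leq h+hu^2\leq2+|b|_\infty+(\zeta^2+hu^2),
\]
and by \eqref{pos} the integral of $\zeta^2+hu^2$ is at most the conserved energy
$(SW,W)$. So $\partial_t(\varphi*h)=-\eps\varphi'*(hu)$ is bounded on $[0,t^*)\times\R$ by
a constant $C_\varphi$. Since $|h_x(t_k)|_\infty\leq C(N)$, we obtain
\[
\inf h(t)\leq\inf\,(\varphi*h)(t)\leq\inf h(t_k)+C(N)\delta+C_\varphi|t-t_k| .
\]
Letting $k\to\infty$, then $t\to t^*$, then $\delta\to0$, we get $\inf h(t)\to0$.
\end{proof}

\appendix

\section{Conservation of the energy}\label{app}
Since $\mfT=L^*GL$, the energy in Theorem \ref{th} equals $(SW,W)$. Since
$\cP(W)\perp W$, identity \eqref{id} with $Z=W$ gives
\[
\frac d{dt}(SW,W)=\int_\R\big[(S_t+A_x)W\cdot W-2\eps R\cdot W\big]\,dx .
\]
Regard $S$ as a function of $(h,\beta)$. From $h_t+\eps uh_x=-\eps hu_x$ we get
\[
S_t+\eps(uS)_x=\eps u_x(S-h\partial_hS)+\eps u\beta_x\partial_\beta S .
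\]
As $SW\cdot W=\zeta^2+h(1+\beta^2)u^2-h^2\beta uw+\frac13h^3w^2$ and $q=wu_x$, it follows
that
\begin{align*}
(S_t+A_x)W\cdot W
&=\eps u_x\big(\zeta^2+h^2\beta uw-\tfrac23h^3w^2\big)
+\eps u\beta_x\big(2h\beta u^2-h^2uw\big)\\
&\quad+2\eps(\zeta_x-b_x)\zeta u\\
&=2\eps R\cdot W+\eps(u\zeta^2)_x .
\end{align*}
The last term has integral zero, so $(SW,W)$ is constant.

\end{document}
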